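\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title{A short proof of edge universality for covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pillai and Yin on the
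extreme eigenvalues of $X^\dagger X$. Here $X$ is an $M\times N$ matrix with
independent centered entries of variance $1/M$, real or complex, and $M$ and $N$
are comparable. The proof covers the largest eigenvalue and, when $N/M$ stays
away from $1$, the smallest one. It gives polynomial error bounds, uniformly in
the threshold, and extends to the joint law of finitely many extreme eigenvalues.
It uses neither the local Marchenko--Pastur law nor eigenvalue rigidity. We apply
Lindeberg's method to a smooth cutoff that vanishes unless the threshold lies in
a spectral gap. In a gap, the required Green function bounds follow directly from
Schur's formula. Third moments are handled by changing the sign of a column.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives an elementary proof of edge universality for covariance
matrices. Consider an $M\times N$ data matrix $X=(x_{ij})$ whose entries are
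independent, not necessarily identically distributed, and normalized by
\begin{equation}\label{eq:model}
x_{ij}=M^{-1/2}q_{ij},\qquad \E q_{ij}=0,\qquad \E|q_{ij}|^2=1 .
\end{equation}
In the \emph{real case} the $q_{ij}$ are real. In the \emph{complex case} they
are complex and $\E q_{ij}^2=0$. We assume that there are constants $\mu_p$ and
$\theta>0$, independent of $N$, such that
\begin{equation}\label{eq:moments}
\E|q_{ij}|^p\le\mu_p\qquad\text{for all }p\in\mathbb N
\end{equation}
and $\theta\le d:=N/M\le\theta^{-1}$. Put $n=\min\{M,N\}$. We write
$\sigma_1\ge\dots\ge\sigma_n$ for the singular values of $X$, and
$\lambda_j=\sigma_j^2$ for the nontrivial eigenvalues of the covariance matrix
$X^\dagger X$. The edges of the Marchenko--Pastur law are
$\lambda_\pm=(1\pm\sqrt d)^2$.

The extreme eigenvalues $\lambda_1$ and $\lambda_n$ are standard test statistics
in multivariate analysis, and their limiting laws can be computed for Gaussian
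data. Edge universality says that these laws remain valid for all data matrices
as above.

\subsection{Review of previous work}

For Gaussian entries, Johansson \cite{Joh} and Johnstone \cite{Jst} found the
Tracy--Widom limit of $\lambda_1$. Soshnikov \cite{Sos} and P\'ech\'e \cite{Pec}
extended it by the moment method to symmetrically distributed entries, and
Feldheim and Sodin \cite{FS} treated $\lambda_n$ under the same symmetry
assumption. Wang \cite{Wan} replaced symmetry by a vanishing third moment. Pillai
and Yin \cite{PY} removed that condition too, by adapting the Green function
comparison method of Erd\H os, Yau and Yin \cite{EYY}.

The proof in \cite{PY} has several layers. A continuity argument gives a weak
local Marchenko--Pastur law. A decoupling (fluctuation averaging) lemma, applied
iteratively, improves it to the optimal local law. From this one excludes
outliers and derives rigidity of the eigenvalues. These results are then used to
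express the law of $\lambda_1$ through the Green function, and to compare two
ensembles column by column.

Later work found the optimal tail condition \cite{DY}, the rate $N^{-1/3+o(1)}$
\cite{SX}, and extensions to general populations \cite{KY,LS} and to dependent
coordinates \cite{CL}. These papers organize the comparison in different ways,
but each relies on a sharp local law and on rigidity. The recent approach to
universality through loop equations \cite{BH} also takes local laws as input. We
are not aware of an earlier proof of the theorem of \cite{PY} that avoids them.

\subsection{Our key results}

Let $X^\bv$ and $X^\bw$ be two $M\times N$ matrices with independent entries
satisfying \eqref{eq:model} and \eqref{eq:moments}, both in the real case or both
in the complex case. Their laws are $\P^\bv$ and $\P^\bw$, with expectations
$\E^\bv$ and $\E^\bw$.

\begin{theorem}[Edge universality]\label{thm:main}
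Fix $0<\varepsilon<1/12$ and $0<\delta<1/16$. There is $N_0$ such that for all
$N\ge N_0$ and all $s\in\mathbb R$,
\begin{equation}\label{eq:main}
\begin{split}
\P^\bv\bigl(N^{2/3}(\lambda_1-\lambda_+)\le s-N^{-\varepsilon}\bigr)-N^{-\delta}
&\le\P^\bw\bigl(N^{2/3}(\lambda_1-\lambda_+)\le s\bigr)\\
&\le\P^\bv\bigl(N^{2/3}(\lambda_1-\lambda_+)\le s+N^{-\varepsilon}\bigr)+N^{-\delta}.
\end{split}
\end{equation}
If $|d-1|\ge\theta$, the same holds with $\lambda_n-\lambda_-$ in place of
$\lambda_1-\lambda_+$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{PY}. That theorem asserts
\eqref{eq:main} for some $\varepsilon,\delta>0$. It assumes sub-exponential
tails, which imply \eqref{eq:moments}, and $\lim d\in(0,\infty)$, with
$\lim d\ne1$ for the smallest eigenvalue. The Tracy--Widom limits follow by taking
$X^\bw$ Gaussian.
\end{remark}

One more averaging step gives the joint version stated in
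\cite[Remark 1.4]{PY}.

\begin{theorem}[Several extreme eigenvalues]\label{thm:joint}
Fix $k\in\mathbb N$ and $\varepsilon,\delta>0$ with $\delta<1/16$ and
$\varepsilon+\delta<1/12$. Put $\xi_j=N^{2/3}(\lambda_j-\lambda_+)$. There is
$N_0$ such that for all $N\ge N_0$ and all $s_1,\dots,s_k\in\mathbb R$,
\[
\P^\bv\bigl(\xi_j\le s_j\text{ for all }j\le k\bigr)\le
\P^\bw\bigl(\xi_j\le s_j+N^{-\varepsilon}\text{ for all }j\le k\bigr)+N^{-\delta},
\]
and likewise with $\bv$ and $\bw$ exchanged. If $|d-1|\ge\theta$, the same holds
for $\xi_j=N^{2/3}(\lambda_--\lambda_{n+1-j})$.
\end{theorem}

\subsection{Main ideas}

Let $W$ be the Hermitian matrix with off-diagonal blocks $X$ and $X^\dagger$. Let
$t>0$ be a threshold for the singular values, and put $R=(W-t)^{-1}$ and
$\eta=N^{-3/4}$. The proof has three ingredients.

\emph{A cutoff supported on spectral gaps.} We multiply $\one(\sigma_1\le t)$ by a
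smooth function of $\Tr(8\eta R)^\kappa$, where $\kappa$ is a large even integer.
This factor is $0$ if an eigenvalue is within $8\eta$ of $t$, so the product is
smooth in $X$. It is $1$ if no eigenvalue is within $\eta N^{2/\kappa}$ of $t$.
Both statements are deterministic. We therefore never have to count eigenvalues
near the edge, and rigidity is not needed. High resolvent powers are used to
locate spectra in the universality results of Brailovskaya and van Handel
\cite{BvH} and, together with Lindeberg's method, in \cite{CDBBT}. Related devices
are the barrier functions of \cite{BSS} and the cutoffs by which Tao and Vu
\cite{TV} keep eigenvalues apart.

\emph{Sign symmetry.} Suppose that the derivatives of a test function in the
matrix entries have size $\Lambda$. In Lindeberg's replacement scheme
\cite{Cha,TV}, the fourth order terms add up to $O(\Lambda)$, but the third order
terms appear to give $N^{1/2}\Lambda$. However, a function of the singular values
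is even in each column, so its third derivatives in an entry are odd in that
column. A column and its negative have the same first two moments. Comparing them
by a second replacement gains the missing factor $N^{-1/2}$. Thus \emph{any} bound
$\Lambda\le N^{-c}$ suffices, and sharp Green function estimates are not needed.
This is a form of the classical fact that the first Edgeworth correction vanishes
for even test functions. Evenness is also implicit in \cite{PY}, where a column
enters only through quadratic forms. Nested replacements were used by Lee and Yin
\cite[Section 6]{LY}.

\emph{A quadratic has only two roots.} To get $\Lambda\le N^{-c}$ we need, in a
gap, that the entries of $R$ are essentially bounded and those of $\eta R^2$ are
small. The first fact follows from Schur's formula and a dyadic decomposition, in
the spirit of the density bound of Erd\H os, Schlein and Yau
\cite[Section 2]{ESY}. For the second, we evaluate the Stieltjes transform at
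three points near $t$. All three values nearly solve the same quadratic equation,
so two of them nearly coincide. In a gap, this forces its derivative to be small
compared with $1/\eta$. We never decide which root is the correct one, so there is
no continuity argument.

\subsection{Comments on the scope of the method}

Apart from linear algebra and calculus, we use only Burkholder's inequality, the
Chernoff bound for $\chi^2$ variables and the volume bound for nets of a sphere.
The exponents in Theorem \ref{thm:main} are not optimal; see \cite{SX} for a much
better rate for $\lambda_1$. We do not reprove the other results of \cite{PY},
such as the strong local law, rigidity and bulk universality.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains notation and three standard lemmas. Section
\ref{sec:gap} states the Green function bound. Section \ref{sec:edge} deduces
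Theorems \ref{thm:main} and \ref{thm:joint} from it, and Section
\ref{sec:apriori} proves it.

\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$ may depend on $\theta$, on $(\mu_p)$ and on parameters declared
to be fixed. We always take $N$ large in terms of these. The following class
contains all matrices that occur during the replacements.

\begin{definition}[Admissible matrices]
A random $M\times N$ matrix $X=(M^{-1/2}q_{ij})$ is \emph{admissible} if the
$q_{ij}$ are independent and centered, satisfy \eqref{eq:moments}, and have
$\E|q_{ij}|^2\le1$, with equality for all but at most two pairs $(i,j)$.
\end{definition}

\begin{definition}[High probability bounds]
An event holds \emph{with high probability} if, for each $D>0$, its probability is
at least $1-N^{-D}$ for large $N$. We write $A\prec B$, or $A=O_\prec(B)$, if for
each $\tau>0$ the bound $|A|\le N^\tau B$ holds with high probability. We say that
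$A\prec B$ \emph{on} $\Omega$ if $\one_\Omega A\prec B$.
\end{definition}

All such bounds below are uniform in the admissible matrix, the indices and the
spectral parameter. By a union bound, polynomially many of them hold
simultaneously.

We use the usual linearization
\[
W=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\qquad G(z)=(W-z)^{-1}.
\]
The eigenvalues of $W$ are $\pm\sigma_1,\dots,\pm\sigma_n$ and $|M-N|$ zeros. Let
$I_1$ consist of the first $M$ indices and $I_2$ of the last $N$, and put
\[
m_1(z)=\frac1M\sum_{a\in I_1}G_{aa}(z),\qquad
m_2(z)=\frac1M\sum_{a\in I_2}G_{aa}(z).
\]
Let $w_a$ be the $a$th column of $W$. Let $W^{(a)}$ be $W$ with row and column $a$
set to zero, and let $G^{(a)}$ be its Green function. For admissible $X$, the
vector $w_a$ is independent of $G^{(a)}$. We write $\|\cdot\|$, $\|\cdot\|_\HS$ and
$\|\cdot\|_{\mathrm{tr}}$ for the operator, Hilbert--Schmidt and trace norms.

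\begin{lemma}[Resolvent identities]\label{lem:res}
For $z=t+\ii y$ with $y>0$,
\begin{gather}
m_1-m_2=\frac{d-1}{z},\qquad
\|G\|_\HS^2=\frac{M\Im(m_1+m_2)}{y},\label{eq:traces}\\
-\frac1{G_{aa}}=z+w_a^\dagger G^{(a)}w_a,\qquad
\|G-G^{(a)}\|_{\mathrm{tr}}\le\frac4y.\label{eq:schur}
\end{gather}
\end{lemma}

\begin{proof}
The diagonal blocks of $G$ are $z(XX^\dagger-z^2)^{-1}$ and
$z(X^\dagger X-z^2)^{-1}$, whose traces differ by $(N-M)/z$. The second identity is
the trace of $G^\dagger G=y^{-1}\Im G$, and the third is Schur's formula. Finally,
$G-G^{(a)}=G(W^{(a)}-W)G^{(a)}$ has rank at most $2$ and norm at most $2/y$.
\end{proof}

\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $q=(q_b)$ have independent centered entries satisfying \eqref{eq:moments}, and
let the matrix $B$ be independent of $q$. Then
$q^\dagger Bq-\sum_bB_{bb}\E|q_b|^2\prec\|B\|_\HS$.
\end{lemma}

\begin{proof}
Condition on $B$ and fix $p\ge2$. By the inequalities of Burkholder \cite{Bur} and
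Minkowski, martingale differences $D_b$ satisfy
$\|\sum_bD_b\|_{L^p}^2\le C_p\sum_b\|D_b\|_{L^p}^2$. Apply this once to
$\sum_bB_{bb}(|q_b|^2-\E|q_b|^2)$. Apply it twice, to the outer and then to the
inner sum, in $\sum_b\bar q_b\sum_{a<b}B_{ba}q_a$ and in
$\sum_bq_b\sum_{a<b}B_{ab}\bar q_a$. Each of the three sums has $L^p$ norm at most
$C_p\|B\|_\HS$, and Markov's inequality gives the claim.
\end{proof}

The next lemma serves only to discard thresholds near $0$ or $\infty$. Let
$\P^\bg$ be the law of the Gaussian matrix satisfying \eqref{eq:model}, real
($\beta=1$) or complex ($\beta=2$). We enlarge the $\mu_p$ so that it satisfies
\eqref{eq:moments}.

\begin{lemma}[Rough Gaussian bound]\label{lem:gauss}
For fixed $c>0$ there is a constant $K\ge2$ such that
$\P^\bg(\lambda_j\notin[2/K,K/2])\le2e^{-N}$ whenever $j\le n$ and
$j\le(1-c)\max\{M,N\}$.
\end{lemma}

\begin{proof}
After transposing and rescaling by a bounded factor, we may assume $M\ge N$. For a
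fixed unit vector $u$, the variable $\beta M\|Xu\|^2$ is $\chi^2$ with $\beta M$
degrees of freedom. Hence $(r^2e^{1-r^2})^{\beta M/2}$ bounds $\P(\|Xu\|\ge r)$ for
$r>1$, and $\P(\|Xu\|\le r)$ for $r<1$. For $\tau<1$, the set $S_j$ of unit vectors
supported on the first $j$ coordinates has a $\tau$-net of size at most
$(3/\tau)^{\beta j}$.

A union bound over a $\frac12$-net of $S_N$ gives $\P(\|X\|>B)\le e^{-M}$ for a
large constant $B$. Next, $\sigma_j\ge\min_{u\in S_j}\|Xu\|$. So if $\|X\|\le B$ and
$\sigma_j\le B\tau$, some point $u$ of the $\tau$-net of $S_j$ has
$\|Xu\|\le2B\tau$. For a small constant $\tau$, this has probability at most
\[
(3/\tau)^{\beta(1-c)M}(2\sqrt e\,B\tau)^{\beta M}\le(10B\tau^c)^{\beta M}\le e^{-M}.
\qedhere
\]
\end{proof}

\section{The Green function in a spectral gap}\label{sec:gap}

From now on $\eta=N^{-3/4}$. For $t>0$ define the set of matrices
\[
\Omega_t=\{X:\dist(t,\spec W)\ge8\eta\},
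\]
and write $R=G(t)$ whenever $t\notin\spec W$. The following is the only Green
function estimate that we need.

\begin{theorem}[A priori bound in a gap]\label{thm:gap}
Fix $K\ge2$. For admissible $X$ and $t\in[1/K,K]$ we have, on $\Omega_t$,
\begin{equation}\label{eq:gap}
\max_{a,b}|R_{ab}|\prec1,\qquad \max_a\eta(R^2)_{aa}\prec N^{-1/16}.
\end{equation}
\end{theorem}

The theorem says nothing about the probability of $\Omega_t$, and $t$ need not be
near an edge. Its proof, in Section \ref{sec:apriori}, uses only Lemmas
\ref{lem:res} and \ref{lem:quad}.

\section{Universality at the edge}\label{sec:edge}

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on
$[1,\infty)$, and an even integer $\kappa\ge2$. Put
\[
L_t=\Tr(8\eta R)^\kappa,\qquad \ell=\eta N^{2/\kappa},
\]
with the convention $\chi(L_t)=0$ if $t\in\spec W$. One eigenvalue at distance less
than $8\eta$ from $t$ makes $L_t>1$. If all eigenvalues are at distance at least
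$\ell$, then $L_t\le8^\kappa(M+N)N^{-2}\le1/2$. Hence
\begin{equation}\label{eq:sandwich}
\one\bigl(\dist(t,\spec W)\ge\ell\bigr)\le\chi(L_t)\le\one_{\Omega_t}.
\end{equation}
Our test functions are
\[
F^-_{j,t}(X)=\chi(L_t)\one(\sigma_j\le t),\qquad
F^+_{j,t}(X)=\chi(L_t)\one(\sigma_j>t).
\]

\subsection{Comparison theorem}

\begin{theorem}[Comparison of cutoffs]\label{thm:comp}
Fix $K\ge2$, $k\in\mathbb N$ and $0<\delta'<1/16$. Let $F$ be a product of at most
$k$ functions $F^\pm_{j,t}$, each with its own sign, index $j\le n$ and threshold
$t\in[1/K,K]$. Then for large $N$, uniformly in these choices,
\[
|\E^\bv F-\E^\bw F|\le\rho:=N^{-\delta'}.
\]
\end{theorem}

We derive the main results first and prove Theorem \ref{thm:comp} afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j=1$, or let $j=n$ and $|d-1|\ge\theta$. In both cases Lemma \ref{lem:gauss}
applies and provides $K$. Choose $\delta'\in(\delta,1/16)$ and put
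$h=N^{-2/3-\varepsilon}$. Choose $\kappa$ with $2/\kappa<1/12-\varepsilon$, so that
$\ell=o(h)$.

The eigenvalues of $W$ other than $\sigma_1,\dots,\sigma_n$ are nonpositive. So for
$t\ge\ell$, \eqref{eq:sandwich} gives
\begin{gather*}
\one(\sigma_1\le t)\le F^-_{1,t+\ell}\le\one(\sigma_1\le t+\ell),\\
\one(\sigma_n\le t)\le1-F^+_{n,t}\le\one(\sigma_n\le t+\ell).
\end{gather*}
Take $t=\sqrt E$ with $E\in[1/K,K]$. Then $(t+\ell)^2\le E+h$, and Theorem
\ref{thm:comp} yields
\begin{equation}\label{eq:onesided}
\P^\bv(\lambda_j\le E)\le\P^\bw(\lambda_j\le E+h)+\rho.
\end{equation}

This holds for any pair of ensembles. Use it for $(\bv,\bg)$ at $E=1/K$ and for
$(\bg,\bw)$ at $E=K$. By Lemma \ref{lem:gauss},
\begin{equation}\label{eq:confine}
\P^\bv(\lambda_j\le1/K)\le2\rho,\qquad \P^\bw(\lambda_j\le K+h)\ge1-2\rho.
\end{equation}
By monotonicity in $E$, \eqref{eq:onesided} therefore holds for every real $E$,
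with $2\rho\le N^{-\delta}$ in place of $\rho$. The choice
$E=\lambda_\pm+N^{-2/3}s-h$ gives the first inequality of \eqref{eq:main}.
Exchanging $\bv$ and $\bw$ and taking $E=\lambda_\pm+N^{-2/3}s$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Choose $\delta'\in(\delta,1/16)$ and $\kappa$ with
$\varepsilon+\delta'+2/\kappa<1/12$. Put $h=N^{-2/3-\varepsilon}$ and
$r=\lceil1/\rho\rceil$, so that $r\ell=o(h)$. Take $K$ from Lemma \ref{lem:gauss}.
For $\mathcal J\subset\{1,\dots,k\}$ and $E_j=t_j^2\in[1/K,K]$, define
\[
F_u=\prod_{j\in\mathcal J}F^-_{j,\,t_j+2u\ell},\qquad u=1,\dots,r.
\]
Suppose that $\sigma_j\le t_j$ for all $j\in\mathcal J$. By \eqref{eq:sandwich}, the
$j$th factor equals $1$ unless $|\sigma_i-t_j-2u\ell|<\ell$ for some $i<j$. For
each pair $(i,j)$ this happens for at most one $u$. Thus, for every $X$,
\[
\one(\sigma_j\le t_j,\ j\in\mathcal J)-\frac{k^2}r\le\frac1r\sum_{u=1}^rF_u
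\le\one(\sigma_j\le t_j+2r\ell,\ j\in\mathcal J),
\]
and Theorem \ref{thm:comp} gives
\begin{equation}\label{eq:joint}
\P^\bv(\lambda_j\le E_j,\ j\in\mathcal J)\le
\P^\bw(\lambda_j\le E_j+h,\ j\in\mathcal J)+C\rho.
\end{equation}
The case $\mathcal J=\{j\}$ gives \eqref{eq:confine} for each $j\le k$, with $C\rho$
in place of $2\rho$.

Now let $E_1,\dots,E_k$ be arbitrary. If some $E_j<1/K$, then \eqref{eq:joint} for
$\mathcal J=\{1,\dots,k\}$ follows from the first bound in \eqref{eq:confine}.
Otherwise apply \eqref{eq:joint} to $\{j:E_j\le K\}$, and restore the omitted
conditions on the right by the second bound in \eqref{eq:confine}. Since
$C\rho\le N^{-\delta}$, this proves the claim at the upper edge.

At the lower edge use the factors $F^+_{n+1-j,\,t_j-2u\ell}$. If
$\sigma_{n+1-j}\ge t_j$, only the $j-1$ smaller singular values can be at distance
less than $\ell$ from these thresholds. The same count gives
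\[
\P^\bv(\lambda_{n+1-j}\ge E_j,\ j\in\mathcal J)\le
\P^\bw(\lambda_{n+1-j}\ge E_j-h,\ j\in\mathcal J)+C\rho.
\]
Comparison with $\P^\bg$ bounds $\P^\bv(\lambda_{n+1-j}\ge K)$ and
$\P^\bw(\lambda_{n+1-j}<1/K-h)$ by $C\rho$, which removes the restriction on the
$E_j$ as before.
\end{proof}

\subsection{Proof of the comparison theorem}

We regard $X$ as a vector of real coordinates. These are its entries in the real
case, and their real and imaginary parts in the complex case. Partial derivatives
in these coordinates are denoted by $\partial^\alpha$.

\begin{lemma}[Replacement with sign symmetry]\label{lem:lind}
Let $F$ be a smooth function of $X$ whose derivatives of orders $0,\dots,6$ are
bounded. Assume that $F$ is unchanged when any one column is multiplied by $-1$,
and that $\|\partial^\alpha F(X)\|_{L^2}\le\Lambda$ for all admissible $X$ and all
$|\alpha|\in\{4,6\}$. Then $|\E^\bv F-\E^\bw F|\le C\Lambda$.
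\end{lemma}

\begin{lemma}[Derivatives of the cutoff]\label{lem:der}
The function $F$ in Theorem \ref{thm:comp} is smooth. For $1\le|\alpha|\le6$ we
have $|\partial^\alpha F|\le C\eta^{-6}$ everywhere, and
$\partial^\alpha F(X)\prec N^{-1/16}$ for admissible $X$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
The function $F$ depends only on the singular values, so it has the required
symmetry. The two bounds of Lemma \ref{lem:der} together give
$\|\partial^\alpha F(X)\|_{L^2}\le N^{-1/16+\tau}$ for any fixed $\tau>0$ and large
$N$. Take $\tau<1/16-\delta'$ and apply Lemma \ref{lem:lind}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lind}]
For a position $e=(i,j)$, let $U_e$ be the corresponding matrix unit, and let
$\partial_e^\alpha$ denote derivatives in the one or two real coordinates of that
entry. Suppose that $Q$ is a random matrix vanishing at $e$, that $x$ is independent
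of $Q$, and that $Q+\tau xU_e$ is admissible for every $\tau\in[0,1]$. Let either
$f=F$ and $r=4$, or $f$ be a third derivative of $F$ and $r=3$. Taylor's formula
gives
\begin{equation}\label{eq:taylor}
\E f(Q+xU_e)=\sum_{|\alpha|<r}\frac{\E x^\alpha}{\alpha!}\,
\E\partial_e^\alpha f(Q)+O(N^{-r/2}\Lambda).
\end{equation}
Indeed, by the Cauchy--Schwarz inequality, the expectation of the integral
remainder is at most
$C(\E|x|^{2r})^{1/2}\max_{|\alpha|=r}\sup_\tau
\|\partial_e^\alpha f(Q+\tau xU_e)\|_{L^2}$. In the complex case, $x^\alpha$ means
$(\Re x)^{\alpha_1}(\Im x)^{\alpha_2}$.

Take $X^\bv$ and $X^\bw$ independent, and turn one into the other one entry at a
time. Consider the step at $e=(i,j)$, and let $Q$ be the current matrix with this
entry set to zero. The moments of $x^\bv_e$ and $x^\bw_e$ agree up to order two. (In
the complex case, $(\Re q_e,\Im q_e)$ has covariance $\frac12I$.) By
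\eqref{eq:taylor}, the step changes $\E F$ by at most
\begin{equation}\label{eq:step}
CN^{-3/2}\max_{|\alpha|=3}|\E\partial_e^\alpha F(Q)|+CN^{-2}\Lambda.
\end{equation}

Let $f=\partial_e^\alpha F$ with $|\alpha|=3$, and let $\widetilde Q$ be $Q$ with
column $j$ negated. Differentiating the symmetry of $F$ three times gives
$f(\widetilde Q)=-f(Q)$, so
\[
2\,\E f(Q)=\E f(Q)-\E f(\widetilde Q).
\]
Pass from $Q$ to $\widetilde Q$ by negating the other $M-1$ entries of column $j$
one at a time. At each of these steps only two entries can have variance below
$1/M$ in \eqref{eq:taylor}, namely $e$ and the entry being negated. So
\eqref{eq:taylor} applies with $r=3$. A centered variable $x$ has the same moments
as $-x$ up to order two, and therefore each step changes $\E f$ by
$O(N^{-3/2}\Lambda)$. It follows that $|\E f(Q)|\le CN^{-1/2}\Lambda$.

Thus \eqref{eq:step} is at most $CN^{-2}\Lambda$. Summing over the $MN$ positions
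proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:der}]
By the product rule it suffices to treat $F=F^\pm_{j,t}$. By \eqref{eq:sandwich},
$F$ vanishes on the open set $\Omega_t^c$. On the open set $\{t\notin\spec W\}$,
which contains $\Omega_t$, the function $L_t$ is smooth and $\one(\sigma_j\le t)$ is
locally constant. Hence $F$ is smooth and its derivatives vanish outside
$\Omega_t$. By the chain rule, it remains to show that on $\Omega_t$
\begin{equation}\label{eq:derL}
|\partial^\alpha L_t|\le C\eta^{-|\alpha|},\qquad
\partial^\alpha L_t\prec N^{-1/16}\qquad(1\le|\alpha|\le6).
\end{equation}

Put $T_\nu=(8\eta)^\nu R^{\nu+1}$ for $\nu\ge0$. If $\partial$ is the derivative in
one coordinate, then $\Delta=\partial W$ is a constant matrix with two nonzero
entries, both of modulus one. From $\partial R=-R\Delta R$ we get
\[
\partial L_t=-\kappa\Tr(\Delta T_\kappa),\qquad
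\partial T_\nu=-\sum_{\nu'=0}^{\nu}T_{\nu'}\Delta T_{\nu-\nu'}.
\]
By induction, a derivative of $L_t$ of order $r\le6$ is a sum of boundedly many
terms
\[
\pm\kappa\Tr(\Delta_1T_{\nu_1}\cdots\Delta_rT_{\nu_r}),\qquad
\nu_1+\dots+\nu_r=\kappa.
\]
Such a trace is bounded by $2^r\prod_i\max_{a,b}|(T_{\nu_i})_{ab}|$, and at least
one $\nu_i$ is positive.

On $\Omega_t$ we have $\|8\eta R\|\le1$. Hence $\|T_\nu\|\le\eta^{-1}$, which gives
the first bound in \eqref{eq:derL}. For $\nu\ge1$, with $e_a$ the coordinate
vectors,
\[
|(T_\nu)_{ab}|=8\eta\,\bigl|\langle Re_a,(8\eta R)^{\nu-1}Re_b\rangle\bigr|
\le8\eta\sqrt{(R^2)_{aa}(R^2)_{bb}}.
\]
By Theorem \ref{thm:gap}, these entries are $O_\prec(N^{-1/16})$, while those of
$T_0=R$ are $O_\prec(1)$. This gives the second bound.
\end{proof}

\section{Proof of the a priori bound}\label{sec:apriori}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We use the $O(\log N)$ spectral parameters
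\[
z_j=t+\ii y_j,\qquad y_j=2^j\eta,\qquad 0\le j\le J,
\]
where $J$ is the largest integer with $y_J\le1$. Below, $z=t+\ii y$ is any one of
them. Then $My\ge cN^{1/4}$, and $|z|+|m_1-m_2|\le C$ by \eqref{eq:traces}. Define
$Y_a=Y_a(z)$ by
\begin{equation}\label{eq:self}
-\frac1{G_{aa}}=
\begin{cases}
z+m_2+Y_a,&a\in I_1,\\
z+m_1+Y_a,&a\in I_2.
\end{cases}
\end{equation}
We bound first $m_1$ and $m_2$, then the entries of $R$, and finally those of
$\eta R^2$.

\medskip
\emph{Step 1. The traces are bounded.} Let $a\in I_2$. The vector $w_a$ is
supported on $I_1$. With $v_b=\E|w_a(b)|^2$, \eqref{eq:schur} gives
\[
Y_a=\Bigl(w_a^\dagger G^{(a)}w_a-\sum_{b\in I_1}v_bG^{(a)}_{bb}\Bigr)
+\sum_{b\in I_1}\Bigl(v_b-\frac1M\Bigr)G^{(a)}_{bb}
+\frac1M\sum_{b\in I_1}(G^{(a)}-G)_{bb}.
\]
The second term is bounded by $2/(My)$, by admissibility. The third is bounded by
$4/(My)$, by \eqref{eq:schur}. By Lemma \ref{lem:quad}, the first is
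$O_\prec(M^{-1}\|G^{(a)}\|_\HS)$, and Lemma \ref{lem:res} gives
\[
\frac1M\|G^{(a)}\|_\HS\le\sqrt{\frac{\Im(m_1+m_2)}{My}}+\frac4{My}.
\]
The same estimates hold for $a\in I_1$, with the blocks exchanged. Therefore
\begin{equation}\label{eq:Yrough}
\max_a|Y_a|\prec N^{-1/8}(1+|m_2|)^{1/2}.
\end{equation}

In particular, $\max_a|Y_a|\le(1+|m_2|)/4$ with high probability. On this event,
suppose that $|m_2|$ exceeds a sufficiently large constant. Then
$|z+m_1+Y_a|\ge|m_2|/2$, so $|G_{aa}|\le2/|m_2|$ for all $a\in I_2$. Summing over
$I_2$ gives $|m_2|^2\le2d$, a contradiction. Hence $|m_2|\le C$ with high
probability, and by \eqref{eq:Yrough},
\begin{equation}\label{eq:Y}
|m_1|+|m_2|\prec1,\qquad \max_a|Y_a|\prec N^{-1/8}.
\end{equation}

\medskip
\emph{Step 2. The entries are bounded.} From here on we work on $\Omega_t$. For real
$x$ with $|x|\ge\eta$,
\[
\frac1{|x|}\le1+4\sum_{j=0}^J\frac{y_j}{x^2+y_j^2}.
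\]
Indeed, for $|x|<1$ the term with $y_j\le|x|<2y_j$ suffices. By the spectral
theorem, $|R|=(R^2)^{1/2}$ satisfies the matrix inequality
\begin{equation}\label{eq:dyadic}
|R|\le I+4\sum_{j=0}^J\Im G(z_j).
\end{equation}
Taking traces and using \eqref{eq:Y}, we find $\Tr|R|\prec N$. In either block,
$I_1$ or $I_2$, let $b$ be an index minimizing $|R|_{bb}$. Then
$|G_{bb}(z)|\le|R|_{bb}\prec1$. For every $a$ in the same block, \eqref{eq:self} and
\eqref{eq:Y} give
\[
G_{aa}=\frac{G_{bb}}{1+(Y_b-Y_a)G_{bb}}=G_{bb}+O_\prec(N^{-1/8}).
\]
So each diagonal entry is close to the average over its block:
\begin{equation}\label{eq:diag}
G_{aa}=m_1+O_\prec(N^{-1/8})\quad(a\in I_1),\qquad
G_{aa}=\frac{m_2}d+O_\prec(N^{-1/8})\quad(a\in I_2).
\end{equation}
In particular, $G_{aa}(z_j)\prec1$ for all $a$ and $j$. Now \eqref{eq:dyadic} gives
$|R|_{aa}\prec1$ for all $a$. Since $|R_{ab}|^2\le|R|_{aa}|R|_{bb}$ for all $a$ and
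$b$, the first bound in \eqref{eq:gap} follows.

\medskip
\emph{Step 3. Three approximate roots.} Multiply \eqref{eq:self} by $G_{aa}/M$ and
sum over $a\in I_2$. This gives $m_2(z+m_1)+d\prec N^{-1/8}$. Substitute
$m_1=m_2+(d-1)/z$. For $j\le2$ we have $|z_j-t|\le4\eta$, so we may replace $z_j$ by
$t$ in the coefficients and obtain
\[
P(m_2(z_j))\prec N^{-1/8}\quad(j=0,1,2),\qquad
P(x):=x^2+\Bigl(t+\frac{d-1}t\Bigr)x+d.
\]
Since $P$ is a monic quadratic, every $x\in\mathbb C$ is within $|P(x)|^{1/2}$ of
its nearest root. Two of the three numbers $m_2(z_0),m_2(z_1),m_2(z_2)$ have a
common nearest root. Hence
\begin{equation}\label{eq:pigeon}
\min_{0\le i<j\le2}|m_2(z_i)-m_2(z_j)|\prec N^{-1/16}.
\end{equation}

On the other hand, $x^2\le x^2+y^2\le\frac54x^2$ when $|x|\ge8\eta$ and
$0<y\le4\eta$. Therefore
\begin{equation}\label{eq:linear}
\tfrac45\,2^j\eta R^2\le\Im G(z_j)\le2^j\eta R^2\qquad(j=0,1,2).
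\end{equation}
Put $A=\frac\eta M\sum_{a\in I_2}(R^2)_{aa}$. By \eqref{eq:linear}, the imaginary
parts of our three numbers lie in
\[
[\tfrac45A,A],\qquad[\tfrac85A,2A],\qquad[\tfrac{16}5A,4A],
\]
respectively. They are thus at least $\frac35A$ apart, and \eqref{eq:pigeon} gives
$A\prec N^{-1/16}$.

Finally, $\Im m_2(z_0)\le A$, and $\Im m_1(z_0)\le A+C\eta$ by \eqref{eq:traces}. By
\eqref{eq:linear} and \eqref{eq:diag},
\[
\eta(R^2)_{aa}\le\tfrac54\Im G_{aa}(z_0)\prec N^{-1/16}
\]
for every $a$. This is the second bound in \eqref{eq:gap}.
\end{proof}

\end{document}
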